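\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[Short proofs of Barban--Davenport--Halberstam asymptotics]{Short proofs of Harper's Barban--Davenport--Halberstam type asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kp}{K_{\mathrm{prog}}}
\newcommand{\Kc}{K_{\mathrm{conc}}}
\newcommand{\Kh}{K_{\mathrm{hered}}}

\begin{document}

\begin{abstract}
We give short proofs of Harper's two asymptotic formulae for the variance of a general complex sequence in arithmetic progressions, under the original hypotheses and with slightly smaller error terms. After switching divisors we expand in Ramanujan sums, which reduces the required cancellation to the fact that a dyadic block of the harmonic series is close to $\log 2$.

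The second formula is deduced from a cleaner theorem with no sieve parameters, in which the secondary main terms come from one elementary integral.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the mean square error in the distribution of a complex sequence $\A=(a_n)_{n\le x}$ among residue classes. We compare each class $a$ mod $q$ with the mean of all the classes having the same highest common factor with $q$, so for $z\le x$ we put
$$ E(z;q,a):=\sum_{\substack{n\le z,\\ n\equiv a \bmod q}}a_n-\frac{1}{\phi(q/(a,q))}\sum_{\substack{n\le z,\\ (n,q)=(a,q)}}a_n . $$
The quantity to be evaluated is the variance
$$ V(\A,x,Q):=\sum_{Q/2<q\le Q}\ \sum_{1\le a\le q}|E(x;q,a)|^2 . $$

\vspace{12pt}
For the primes, upper bounds for such variances go back to Barban~\cite{barban}, Davenport and Halberstam~\cite{davhal} and Gallagher~\cite{gallagher}, and asymptotic formulae to Montgomery~\cite{mont} and Hooley~\cite{hooley}. Hooley~\cite{hooley9} and Vaughan~\cite{vaughan} went on to treat general sequences that are dense and have very regular counting functions. Harper~\cite{harper} proved two theorems requiring much less regularity, one suited to sparse sequences and one to sequences that imitate the integers, and deduced from them an asymptotic for the smooth numbers. Our purpose is to prove these two theorems more simply. We know of no earlier proof of either besides Harper's own.

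\subsection{Statement of results}
Throughout, $x$ is large, $\sqrt{2x}<Q\le x$, and implied constants are absolute. We assume that $\A$ is not identically zero, set $a_n=0$ unless $1\le n\le x$, and abbreviate
$$ S:=\sum_n|a_n|,\qquad \alpha:=\frac1x\sum_n a_n,\qquad T:=\frac{2x}{Q}. $$
Thus $|\alpha|\le S/x$ and $2\le T<Q$. We write $\tau$ for the divisor function, $\tau_3(n)=\sum_{k\mid n}\tau(k)$, and $|I|$ for the length of an interval $I$ (which may include or omit either endpoint, or be a single point). Harper's two standing hypotheses, with positive parameters $\Kp$ and $\Kc[H]$, are as follows.
\begin{itemize}
\item (Progressions Condition)
$$ \sum_{r\le T}\ \sum_{1\le a\le r}\Bigl(\sum_{n\equiv a \bmod r}|a_n|\Bigr)\max_{z\le x}|E(z;r,a)|\le\frac{S^2}{\Kp}. $$
\item (Non-concentration on Multiples) For each $H\le Q$,
$$ \sum_{H\le h\le Q}\Bigl(\sum_{n}|a_{nh}|\Bigr)^2\le\frac{S^2}{\Kc[H]}. $$
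\end{itemize}

\begin{thm}[{\cite[Theorem 1]{harper}}]\label{sparse}
Let $\A$ obey both standing hypotheses, together with:
\begin{itemize}
\item (Hereditarily Sparse) There is $\Kh>0$ such that, whenever $h\le T$ and $|I|=Q/2$,
$$ \sum_{n\in I}|a_{nh}|\tau(n)\le\frac{S^2}{\Kh\sum_n|a_n|\tau_3(n)}. $$
\end{itemize}
Then
$$ V(\A,x,Q)=\frac Q2\sum_n|a_n|^2+O\Biggl(S^2\Bigl(\frac1{\Kp}+\frac1{\Kc[T]}+\frac{\log^2T}{\Kh}\Bigr)+\sum_n|a_n|^2\tau(n)\Biggr). $$
\end{thm}

The second theorem has three main terms. With $\{v\}$ the fractional part of $v$, their sum is
$$ \mathcal M:=\frac Q2\sum_n|a_n|^2-\frac{|\alpha|^2Qx}{2}+|\alpha|^2x^2\int_{x/Q}^{2x/Q}\{v\}(1-\{v\})\frac{dv}{v^3}. $$

\begin{thm}[{\cite[Theorem 2]{harper}}]\label{dense}
Let $3\le P\le R\le x^{1/10}$, let $K_1,K_2>0$ and let $K_3\ge1$. Let $\A$ obey both standing hypotheses and, for all $h\in\N$ and all intervals $I\subseteq[1,x/h]$:
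\begin{itemize}
\item (Resembles the Integers I)
$$ \Biggl|\sum_{\substack{n\in I,\\ p\mid n\Rightarrow p>P}}(a_{nh}-\alpha)\Biggr|\le\frac{|I|S}{K_1x}+\frac S{K_2}; $$
\item (Resembles the Integers II)
$$ \sum_{n\in I}|a_{nh}|\tau(n)\le\frac{K_3|I|S}{x}+\frac S{K_2}. $$
\end{itemize}
Put $y:=Px/Q$, and let $\tau_3^y(n)$ be the value of $\tau_3$ at the largest divisor of $n$ that is $y$-smooth (i.e.\ has no prime factor above $y$). Then $V(\A,x,Q)-\mathcal M$ is
\begin{align*}
&\ll\sum_n|a_n|^2\tau(n)+S^2\Biggl(\frac1{\Kp}+\frac{\log x}{P(\log P)\Kc[1]}+\frac{\log P}{K_1}\sqrt{\frac{Q}{x\Kc[T]}}\Biggr)\\
&\quad+S\log^6y\,\Biggl(\frac Q{xK_1}\sum_n|a_n|\tau_3^y(n)+(\log^3x)\Bigl(\frac{RP}{K_2}+\frac{QK_3}{xR^{1/\log P}}\Bigr)\sum_n|a_n|\tau_3(n)\Biggr).
\end{align*}
\end{thm}

Our $K_i$ is called $K_{\mathrm{int}}^{(i)}$ in \cite{harper}. The parameters $P$ and $R$ need not enter the analysis of the variance at all. We use them only to check the hypothesis of the next result, which appears to be new.

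\begin{thm}\label{clean}
Let $\A$ obey the Progressions Condition, together with:
\begin{itemize}
\item (Dilates Condition) There are $\epsilon,\eta\ge0$ such that, for all $h\in\N$ and all intervals $I\subseteq[0,x/h]$,
$$ \Bigl|\sum_{n\in I}a_{nh}-\alpha|I|\Bigr|\le\epsilon|I|+\eta . $$
\end{itemize}
Put $\tau^*(n):=\sum_{k\mid n}\tau(k)\min\{1,T/k\}$. Then $V(\A,x,Q)-\mathcal M$ is
$$ \ll\sum_n|a_n|^2+\frac{S^2}{\Kp}+\frac{S^2}Q+\epsilon Q\log^3T\sum_n|a_n|\tau^*(n)+\eta\log T\log^2x\sum_n|a_n|\tau_3(n). $$
\end{thm}

The proofs give a little more than Theorems \ref{sparse} and \ref{dense} claim. In both, $\sum|a_n|^2\tau(n)$ may be replaced by $\sum|a_n|^2$. In Theorem \ref{dense} the term with the square root may be deleted and $\log^6y$ lowered to $\log^4y$; see \eqref{sharper}.

\vspace{12pt}
We now explain where the simplification lies. Like Harper, we begin with Hooley's divisor switching~\cite{hooley}, and we follow Harper in subtracting the two resulting double sums before evaluating either. From that point, his proof of Theorem \ref{dense} uses:
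\begin{enumerate}
\item an asymptotic formula for sums of $1/\phi$ under a coprimality condition;
\item a lemma showing that such sums are insensitive to large primes;
\item a decomposition of both variables of the double sum according to their $P$-smooth parts, followed by a truncation and two replacement steps, each carried out on two ranges of a common divisor;
\item the same argument run backwards for the sequence of all integers;
\item a separate computation of the variance of the integers.
\end{enumerate}
We dispense with (1), (2), (4) and (5). Expanding in Ramanujan sums separates the two variables exactly, and a single linear estimate \eqref{linear} then turns the double sum into an integral that is evaluated in a few lines. Of (3) there remains only Harper's splitting and truncation, applied once to a sum in one variable. Theorem \ref{sparse} already had a short proof, and there we keep Harper's outline. The saving is that (1) is not needed, and that diagonal terms and complex values need no special handling.

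The tools themselves are known. Lemma \ref{ramlem} is Lemma 1 of Harper and Soundararajan~\cite{hs}, who used it to obtain lower bounds for the variance. The function $\Delta_d$ in Lemma \ref{deltalem} is, up to sign and normalisation, the one in the delta method of Duke, Friedlander and Iwaniec~\cite{dfi}, here with a sharp cutoff. We prove both lemmas. Related cancellation after divisor switching occurs in the asymptotic large sieve~\cite{cis}, which Rodgers and Soundararajan~\cite{rs} applied to the variance of divisor functions. La Bret\`eche and Fiorilli~\cite{dlbf} combined Ramanujan sums with a hypothesis on sums over multiples, akin to our Dilates Condition, to evaluate a differently centred variance.

\section{Preliminary identities}\label{prelim}
Write $e(\theta)=e^{2\pi i\theta}$. We recall (see \cite[Theorem 4.1]{mv}) the formulae
\begin{equation}\label{ram}
c_d(n):=\sum_{\substack{b \bmod d,\\ (b,d)=1}}e(bn/d)=\sum_{h\mid(d,n)}h\mu(d/h)=\phi(d)\frac{\mu(d/(d,n))}{\phi(d/(d,n))}
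\end{equation}
for the Ramanujan sum. Putting $d=kj$ with $k=(d,n)$, the last of these gives
\begin{equation}\label{holder}
\sum_d\frac{|c_d(n)|}{\phi(d)}F(d)\le\sum_{k\mid n}\sum_j\frac{F(kj)}{\phi(j)}\qquad\text{for any }F\ge0 .
\end{equation}
The standard bounds $\sum_{j\le z}j/\phi(j)\ll z$ and $\phi(ij)\ge\phi(i)\phi(j)$ give
\begin{equation}\label{tot}
\sum_{z\le j\le2z}\frac1{\phi(j)}\ll1\quad(z>0),\qquad
\sum_{j\le z}\frac{\tau(j)}{\phi(j)}\le\Bigl(\sum_{j\le z}\frac1{\phi(j)}\Bigr)^2\ll\log^2z\quad(z\ge2).
\end{equation}

\vspace{12pt}
Let $w$ be the indicator function of $(Q/2,Q]$. Let $\kappa_q(m,n):=1/\phi(q/h)$ if $(m,q)=(n,q)=h$, and $\kappa_q(m,n):=0$ if $(m,q)\ne(n,q)$, so that
\begin{equation}\label{Eform}
E(z;q,m)=\sum_{n\le z}a_n\bigl(\one_{q\mid m-n}-\kappa_q(m,n)\bigr).
\end{equation}
Since $E(x;q,a)$ sums to zero over the classes with any given value of $(a,q)$, we have $\sum_a|E(x;q,a)|^2=\sum_m\overline{a_m}E(x;q,m)$. Hence
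$$ V(\A,x,Q)=\sum_{m,n}\overline{a_m}a_n\sum_qw(q)\bigl(\one_{q\mid m-n}-\kappa_q(m,n)\bigr). $$
Passing from $q$ to the complementary divisor of $|m-n|$ gives
$$ \sum_qw(q)\one_{q\mid m-n}=\Bigl(\frac Q2+O(1)\Bigr)\one_{m=n}+\sum_rw\Bigl(\frac{|m-n|}r\Bigr)\one_{r\mid m-n}, $$
where only $r\le T$ can contribute. For fixed $r$ and $m$, the $n$ with $w(|m-n|/r)=1$ fill at most two intervals. So by \eqref{Eform}, replacing $\one_{r\mid m-n}$ here by $\kappa_r(m,n)$ changes the total by at most $4\sum_{r\le T}\sum_m|a_m|\max_{z\le x}|E(z;r,m)|\le4S^2/\Kp$. Therefore
\begin{equation}\label{key}
V(\A,x,Q)=\frac Q2\sum_n|a_n|^2+B+O\Bigl(\sum_n|a_n|^2+\frac{S^2}{\Kp}\Bigr),
\end{equation}
where
\begin{equation}\label{Bdef}
B:=\sum_{m,n}\overline{a_m}a_n\sum_q\kappa_q(m,n)\Bigl(w\Bigl(\frac{|m-n|}q\Bigr)-w(q)\Bigr).
\end{equation}
As $T<Q$, all the terms with $q>Q$ vanish. We study $B$ by means of two lemmas.

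\begin{lem}\label{ramlem}
For all $m,n,q\in\N$ we have $\displaystyle\kappa_q(m,n)=\frac1q\sum_{d\mid q}\frac{c_d(m)c_d(n)}{\phi(d)}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{ramlem}]
As $s$ runs over the units mod $q$, the product $sm$ runs evenly over the classes $a$ with $(a,q)=(m,q)$. So $\kappa_q(m,n)$ is the mean, over pairs of units $s,t$, of
$$ \one_{q\mid sm-tn}=\frac1q\sum_{d\mid q}\sum_{\substack{b \bmod d,\\ (b,d)=1}}e\Bigl(\frac{b(sm-tn)}d\Bigr). $$
Each of the $\phi(d)$ exponentials in the inner sum has mean $c_d(m)c_d(n)/\phi(d)^2$.
\end{proof}

\begin{lem}\label{deltalem}
For $d\in\N$ and real $|u|\le x$, let
$$ \Delta_d(u):=\sum_{q\equiv0\bmod d}\frac{w(|u|/q)-w(q)}q . $$
Then $\Delta_d(u)$ vanishes if $d>Q$, depends on $u$ only through $\lceil2|u|/(Qd)\rceil$, and satisfies
$$ \Delta_d(u)\ll\frac1{d+|u|/Q}. $$
\end{lem}

\begin{proof}[Proof of Lemma \ref{deltalem}]
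Put $z=2|u|/(Qd)$ and $Z=Q/d$, so that $z\le T/d<Z$. Then
$$ d\,\Delta_d(u)=\sum_{z/2\le j<z}\frac1j-\sum_{Z/2<j\le Z}\frac1j . $$
Both sums are empty if $d>Q$. The condition $j<z\le2j$ depends on $z$ only through $\lceil z\rceil$. Finally, both sums equal $\log2+O(1/(1+z))$.
\end{proof}

\section{Theorem \ref{sparse}: Taking absolute values}
In \eqref{Bdef}, let $h$ be the common value of $(m,q)$ and $(n,q)$, and replace $m,n,q$ by $mh,nh,rh$. This gives
$$ B=\sum_{h\le Q}\ \sum_{m,n\le x/h}\overline{a_{mh}}a_{nh}G_h(m,n),\qquad G_h(m,n):=\sum_{(r,mn)=1}\frac{w(|m-n|/r)-w(rh)}{\phi(r)}. $$
By \eqref{tot} we have $G_h(m,n)\ll1$, so the terms with $h\ge H$ contribute $O(S^2/\Kc[H])$. Taking $H=T$ disposes of the terms with $h>T$. Taking $H=1$, we record for later that
\begin{equation}\label{trivial}
B\ll S^2/\Kc[1].
\end{equation}

Now let $h\le T$, and put $\lambda=|m-n|/Q\le T$. Since $\one_{(r,mn)=1}/\phi(r)=\kappa_r(1,mn)$, Lemma \ref{ramlem}, followed by Lemma \ref{deltalem} and \eqref{holder}, yields
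$$ G_h(m,n)=\sum_d\frac{\mu(d)c_d(mn)}{\phi(d)}\,h\Delta_{dh}(mh-nh)\ll\tau(mn)\sum_j\frac1{\phi(j)(j+\lambda)}. $$
By \eqref{tot}, the last sum is $\ll\sum_{i\ge0}(2^i+\lambda)^{-1}\ll(\log T)/(1+\lambda)$. So the terms with $h\le T$ contribute
$$ \ll\log T\sum_{h\le T}\sum_m|a_{mh}|\tau(m)\sum_n\frac{|a_{nh}|\tau(n)}{1+|m-n|/Q}. $$
Cut the range of $n$ into $O(T)$ intervals of length $Q/2$. The Hereditarily Sparse condition shows that the inner sum is $\ll S^2\log T/(\Kh\sum_n|a_n|\tau_3(n))$, while $\sum_{h}\sum_m|a_{mh}|\tau(m)\le\sum_n|a_n|\tau_3(n)$. The contribution is thus $O(S^2\log^2T/\Kh)$, and Theorem \ref{sparse} follows from \eqref{key}.
\qed

\section{Theorem \ref{dense}: Reduction to the Dilates Condition}
In this section we deduce Theorem \ref{dense} from Theorem \ref{clean}. Note that $\Kc[1]\le1$, because of the term $h=1$ in its definition. If $P\log P<\log x$ then the permitted error exceeds $S^2/\Kc[1]\ge S^2$. The theorem then follows from \eqref{key} and \eqref{trivial}, since the last two terms of $\mathcal M$ are $O(S^2)$. So we assume that $P\log P\ge\log x$.

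We first check the Dilates Condition. Taking $h=1$ and shrinking $I$ to a point in Resembles the Integers II shows that $|\alpha|\le S/x\le\max|a_n|\le S/K_2$. Given $h$ and $I\subseteq[1,x/h]$, sort the $n\in I$ by their largest $P$-smooth divisor. If this is $m\le R$, apply Resembles the Integers I with $hm$ in place of $h$. Every other $n$ has a $P$-smooth divisor $m\in(R,RP]$, found by multiplying its prime factors $\le P$ together one at a time until the product exceeds $R$. On the multiples of such an $m$, use $|a_{nh}-\alpha|\le|a_{nh}|+S/x$ and Resembles the Integers II with $hm$ in place of $h$. Since $K_3\ge1$, we obtain
$$ \sum_{n\in I}(a_{nh}-\alpha)\ll\sum_{\substack{m\le R,\\ P\text{-smooth}}}\Bigl(\frac{|I|S}{K_1mx}+\frac S{K_2}\Bigr)+\sum_{\substack{R<m\le RP,\\ P\text{-smooth}}}\Bigl(\frac{K_3|I|S}{mx}+\frac S{K_2}\Bigr). $$
With $\delta=1/\log P$, Mertens' estimates give $\sum_{m\ P\text{-smooth}}m^{\delta-1}=\prod_{p\le P}(1-p^{\delta-1})^{-1}\ll\log P$. Also $1/m\le R^{-\delta}m^{\delta-1}$ when $m>R$ (Rankin's trick). Any interval $I\subseteq[0,x/h]$ contains $|I|+O(1)$ positive integers, so the Dilates Condition holds with
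$$ \epsilon\ll\frac{S\log P}x\Bigl(\frac1{K_1}+\frac{K_3}{R^{1/\log P}}\Bigr),\qquad\eta\ll\frac{RPS}{K_2}. $$

Next we compare $\tau^*$ with $\tau_3^y$, where $y=PT/2\ge\max\{P,T\}$. For $n\le x$ we have $\sum_{p\mid n,\,p>y}1/p\le(\log x)/(y\log y)\le2/T\le1$. Splitting each $k\mid n$ into its $y$-smooth part and the rest, we deduce that
$$ \tau^*(n)\le\tau_3^y(n)\Biggl(1+T\Bigl(\prod_{p\mid n,\,p>y}\Bigl(1-\frac1p\Bigr)^{-2}-1\Bigr)\Biggr)\ll\tau_3^y(n). $$

Theorem \ref{clean} now gives
\begin{equation}\label{sharper}
\begin{split}
V(\A,x,Q)-\mathcal M\ll{}&\sum_n|a_n|^2+\frac{S^2}{\Kp}+\frac{S^2}Q+\frac{RPS}{K_2}\log y\log^2x\sum_n|a_n|\tau_3(n)\\
&+\frac{QS\log^4y}x\Bigl(\frac1{K_1}+\frac{K_3}{R^{1/\log P}}\Bigr)\sum_n|a_n|\tau_3^y(n).
\end{split}
\end{equation}
This implies Theorem \ref{dense}, because $\tau_3^y\le\tau_3$ and $1/Q\le1/P\le(\log x)/(P(\log P)\Kc[1])$.
\qed

\section{Theorem \ref{clean}: Comparing with an integral}
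We use only the results of section \ref{prelim}. Inserting Lemma \ref{ramlem} into \eqref{Bdef} gives the exact formula
\begin{equation}\label{Bram}
B=\sum_{d\le Q}\sum_m\overline{a_m}\frac{c_d(m)}{\phi(d)}\sum_na_nc_d(n)\Delta_d(m-n).
\end{equation}
For any interval $J\subseteq[0,x]$, we see from \eqref{ram} and the Dilates Condition that
$$ \sum_{n\in J}a_nc_d(n)=\sum_{h\mid d}h\mu(d/h)\sum_{n\in J/h}a_{nh}=\alpha|J|\one_{d=1}+O\bigl(\tau(d)(\epsilon|J|+d\eta)\bigr). $$
Fix $t\in[0,x]$. For each integer $0\le l\le T+1$, the $s\in[0,x]$ with $\lceil2|t-s|/(Qd)\rceil=l$ form at most two intervals $J$, each of length at most $Q\min\{d,T\}$. On these $\Delta_d(t-s)$ is constant and $O(1/(d(l+1)))$, by Lemma \ref{deltalem}. Summing over $l$, we get
\begin{equation}\label{linear}
\sum_na_nc_d(n)\Delta_d(t-n)=\alpha\one_{d=1}\int_0^x\Delta_1(t-s)\,ds+O(F(d)),
\end{equation}
where $F(d):=\tau(d)(\epsilon Q\min\{1,T/d\}+\eta)\log T$.

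Apply \eqref{linear} to the inner sum in \eqref{Bram}. Since $\Delta_1$ is even, the main term that results is $\alpha\int_0^x\sum_m\overline{a_m}\Delta_1(s-m)\,ds$. To this we apply the complex conjugate of \eqref{linear} with $d=1$, at a further cost $\ll|\alpha|xF(1)\le SF(1)$. Thus
\begin{equation}\label{Bint}
B=|\alpha|^2\int_0^x\!\!\int_0^x\Delta_1(t-s)\,ds\,dt+O\Bigl(\sum_m|a_m|\sum_{d\le Q}\frac{|c_d(m)|}{\phi(d)}F(d)\Bigr).
\end{equation}
By \eqref{holder}, and since $\tau(kj)\le\tau(k)\tau(j)$ and $\min\{1,T/(kj)\}\le\min\{1,T/k\}\min\{1,T/j\}$, the sum over $d$ is at most
$$ \epsilon Q(\log T)\tau^*(m)\sum_j\frac{\tau(j)}{\phi(j)}\min\Bigl\{1,\frac Tj\Bigr\}+\eta(\log T)\tau_3(m)\sum_{j\le Q}\frac{\tau(j)}{\phi(j)}. $$
By \eqref{tot}, the first sum over $j$ is $\ll\sum_{i\ge0}2^{-i}\log^2(2^iT)\ll\log^2T$, and the second is $\ll\log^2x$. This gives the last two error terms of Theorem \ref{clean}.

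\vspace{12pt}
It remains to compute the integral in \eqref{Bint}. Write $\xi_+=\max\{\xi,0\}$. Substituting $u=rt$, and using $\sum_qw(q)/q=\int_{Q/2}^Qdt/t+O(1/Q)$, we find that it equals
$$ 2\int_0^x(x-u)\sum_r\frac{w(u/r)}r\,du-x^2\sum_q\frac{w(q)}q=\int_{Q/2}^Q\Bigl(2\sum_{r\ge1}(x-rt)_+-\frac{x^2}t\Bigr)dt+O\Bigl(\frac{x^2}Q\Bigr). $$
With $v=x/t$, summing an arithmetic progression gives
$$ 2\sum_{r\ge1}(v-r)_+=\lfloor v\rfloor(2v-\lfloor v\rfloor-1)=v^2-v+\{v\}(1-\{v\}), $$
so the last integrand is $-x+t\{v\}(1-\{v\})$. The main term in \eqref{Bint} is therefore
$$ -\frac{|\alpha|^2Qx}2+|\alpha|^2x^2\int_{x/Q}^{2x/Q}\{v\}(1-\{v\})\frac{dv}{v^3}+O\Bigl(\frac{S^2}Q\Bigr). $$
Together with \eqref{key}, this proves Theorem \ref{clean}.
\qed

\begin{thebibliography}{99}

\bibitem{barban} M. B. Barban. The ``large sieve'' method and its application to number theory. {\em Uspehi Mat. Nauk}, \textbf{21}, no. 1, pp 51--102. 1966

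\bibitem{dlbf} R. de la Bret\`eche, D. Fiorilli. Major arcs and moments of arithmetical sequences. Available at \url{https://arxiv.org/abs/1611.08312}

\bibitem{cis} J. B. Conrey, H. Iwaniec, K. Soundararajan. Asymptotic large sieve. Available at \url{https://arxiv.org/abs/1105.1176}

\bibitem{davhal} H. Davenport, H. Halberstam. Primes in arithmetic progressions. {\em Michigan Math. J.}, \textbf{13}, pp 485--489. 1966

\bibitem{dfi} W. Duke, J. B. Friedlander, H. Iwaniec. A quadratic divisor problem. {\em Invent. Math.}, \textbf{115}, pp 209--217. 1994

\bibitem{gallagher} P. X. Gallagher. The large sieve. {\em Mathematika}, \textbf{14}, pp 14--20. 1967

\bibitem{harper} A. J. Harper. Simple Barban--Davenport--Halberstam type asymptotics for general sequences. Available at \url{https://arxiv.org/abs/2412.19644}

\bibitem{hs} A. J. Harper, K. Soundararajan. Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions. Available at \url{https://arxiv.org/abs/1602.01984}

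\bibitem{hooley} C. Hooley. On the Barban--Davenport--Halberstam theorem. I. {\em J. Reine Angew. Math.}, \textbf{274/275}, pp 206--223. 1975

\bibitem{hooley9} C. Hooley. On the Barban--Davenport--Halberstam theorem: IX. {\em Acta Arith.}, \textbf{83}, pp 17--30. 1998

\bibitem{mont} H. L. Montgomery. Primes in arithmetic progressions. {\em Michigan Math. J.}, \textbf{17}, pp 33--39. 1970

\bibitem{mv} H. L. Montgomery, R. C. Vaughan. {\em Multiplicative Number Theory I: Classical Theory.} Cambridge University Press. 2007

\bibitem{rs} B. Rodgers, K. Soundararajan. The variance of divisor sums in arithmetic progressions. Available at \url{https://arxiv.org/abs/1610.06900}

\bibitem{vaughan} R. C. Vaughan. On a variance associated with the distribution of general sequences in arithmetic progressions. II. {\em Phil. Trans. R. Soc. Lond. A}, \textbf{356}, pp 793--809. 1998

\end{thebibliography}
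\end{document}
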